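\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}

\title{Extremal Families for the Erd\H{o}s--Kleitman Problem:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e(n,s)$ denote the largest size of a family of subsets of $[n]$ in which no $s$ members are pairwise disjoint, and write $n=ms+c$ with $0\le c<s$.
Given a set $A$ of $ms-kc-1$ elements of $[n]$, one such family is
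\[
  \{F\subseteq[n]: k|F|+|F\cap A|\ge m(k+1)\}.
\]
Chi and Wang proved that, for $m\ge3$, $1\le k\le m-1$ and large $s$, these are the only extremal families when $\beta s^{(k-1)/k}\le c\le\alpha s^{k/(k+1)}$, for suitable positive constants $\alpha$ and $\beta$.

We give a short, self-contained proof of their theorem, including uniqueness.
We take $A$ to be the set of vertices of largest degree in the $m$-th layer.
A matching of $t$ members outside the candidate family then saves enough weight to let us discard every obstacle to extending it to an $s$-matching.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $[n]$ stands for $\{1,\ldots,n\}$ and $\binom Xr$ for the collection of $r$-subsets of $X$.
Distinct, pairwise disjoint members of a family $\F$ form a \emph{matching}, called an \emph{$s$-matching} if there are $s$ of them.
We denote by $\nu(\F)$ the largest $s$ for which $\F$ has an $s$-matching.

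The quantity studied in the Erd\H{o}s--Kleitman problem is
\[
  e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\},\qquad n\ge s\ge2.
\]
The same question for uniform families is the subject of the Erd\H{o}s Matching Conjecture \cite{Erdos}.
Kleitman \cite{Kleitman} found $e(n,s)$ when $s$ divides $n$ or $n+1$.
As usual, we put $n=ms+c$ with $0\le c<s$, and $\ell=s-c$.

A family has no $s$-matching if the vertices can be given nonnegative weights of total less than $s$ so that each member has weight at least $1$.
Frankl and Kupavskii \cite{FK} conjectured that some family of this kind is always extremal, and they proved this when $\ell$ is small compared with $s$.
Their range was later enlarged in \cite{KSmore} and \cite{CW1}.

We are concerned with the following weighted families.
For $0\le k\le m$ and a set $A\subseteq[n]$ of size $a_k=ms-kc-1$, called the \emph{center}, let
\[
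  \Hc^k(m,s,\ell;A)\coloneqq\{F\subseteq[n]:k|F|+|F\cap A|\ge m(k+1)\},
\]
and omit $A$ from the notation when $A=[a_k]$.
Since
\begin{equation}\label{eq:total}
  kn+|A|=m(k+1)s-1,
\end{equation}
this family has no $s$-matching.

Kupavskii and Sokolov determined $e(n,s)$ for $n\le3s$ \cite{KScomplete}, and showed that $\Hc^1$ is extremal for fixed $m$, fixed $c\ge1$ and large $s$ \cite{KSother}.
For $m\ge3$, Chi and Wang proved that $\Hc^m$ is uniquely extremal when $c$ lies between suitable multiples of $s^{(m-1)/m}$ and $s$ \cite{CW2}.
They then treated all the intermediate families \cite[Theorem~1.3]{CW3}.
Recently Chi, Kupavskii, Sokolov and Wang \cite{CKSW} solved the problem for every $c$ when $m\ge3$ is fixed and $s$ is large.

Our purpose is to give a short proof of the theorem of \cite{CW3}, which is the case $m\ge3$, $k\le m-1$ of the statement below.
The remaining cases need no change in the argument.

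\begin{theorem}\label{thm:main}
For each $m\ge2$ there are positive constants $\alpha$, $\beta$ and $s_0$, depending only on $m$, with the following property.
Let $k,s,c$ be integers with $1\le k\le m$, $s\ge s_0$, $0\le c<s$ and
\[
  \beta s^{\frac{k-1}{k}}\le c\le\alpha s^{\frac{k}{k+1}},
\]
and put $n=ms+c$ and $\ell=s-c$.
Then $e(n,s)=|\Hc^k(m,s,\ell)|$, and the extremal families are exactly the families $\Hc^k(m,s,\ell;A)$ with $A\in\binom{[n]}{a_k}$.
\end{theorem}

The proof in \cite{CW3} first reduces to upward closed families without small members.
It chooses a center containing as many $m$-element members as possible, removes the low-degree vertices of the center by a switching argument, and completes matchings using a lemma on mixed ordered partitions from \cite{CW2}.
The argument of \cite{CKSW} for sublinear $c$ also covers the transitions between the above ranges, which we do not consider.
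It starts from the same choice of center, and uses a variant of the mixed partition lemma together with a preliminary bound on the weight deficit of a matching \cite[Lemmas~3.2, 3.4 and~3.5]{CKSW}.
Our proof needs none of these steps, and it quotes no earlier result.

Here is an outline.
Given an extremal family $\F$, we let $A$ consist of the $a_k$ vertices of largest degree in the $m$-th layer of $\F$.
Call a member of $\F$ \emph{extra} if it lies outside $\Hc^k(m,s,\ell;A)$.
If extra sets exist, we take a suitable matching of $t\ge1$ of them.
We cover the rest of $[n]\setminus A$ by random disjoint $(m+1)$-sets, called blocks, and then cover what remains of $A$ by $m$-sets.
There are two obstacles: some blocks may not belong to $\F$, and some vertices of $A$ may have low degree.
The lower bound on $c$ shows that there are only $O(\eps t)$ bad blocks, where $\eps$ is as small as we like.
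If even one vertex of $A$ has low degree, then so does every vertex outside $A$.
With the upper bound on $c$, this shows that there are only $O(\eps t)$ low-degree vertices in $A$.
Each of the $t$ extra sets saves a unit of weight, so we can throw away all these blocks and vertices and still obtain an $s$-matching.

Several ingredients come from earlier work.
The comparison of extra and missing sets through a matching of extra sets, and the separation of the low-degree vertices, are taken from \cite{CW3}.
Averaging over random disjoint sets goes back to Kleitman \cite{Kleitman}, and was used for $\Hc^1$ in much the same way in \cite{KSother}.
The uniform treatment of extra sets of all sizes by their weight, and the three-stage construction of an $s$-matching, appear in \cite[Sections~3.2 and~3.3]{CKSW}.
Ordering vertices by degree is a familiar device in stability arguments.
The simplification comes from using this ordering to make both obstacles small relative to $t$, so that neither has to be repaired.

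Section~\ref{sec:prelim} contains notation and one lemma on matchings in dense hypergraphs.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

For a family $\G$, we let $\G_m$ be the family of its $m$-element members, $\G[W]$ the family of its members contained in $W$, and $V(\G)$ the union of its members.
The \emph{degree} $d_\G(v)$ counts the members containing $v$.

The next lemma is standard.
Versions of it appear in \cite[Lemma~2.3]{CW3}, where the theorem of Daykin and H\"aggkvist \cite{DH} is used, and in \cite[Lemma~3.1]{CKSW}.
We prove it by a single exchange, in the spirit of \cite{DH}.

\begin{lemma}\label{lem:dense}
Given $m\ge2$ and $\theta>0$, there is $\zeta>0$ such that the following is true for all large $n$.
Let $\G\subseteq\binom{[n]}m$ contain all but at most $\zeta n^m$ of the $m$-sets.
Let $W\subseteq[n]$ satisfy $|W|\ge(1-\zeta)n$ and $d_\G(v)\ge\theta n^{m-1}$ for every $v\in W$.
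Then $\nu(\G[W])=\lfloor|W|/m\rfloor$.
\end{lemma}

\begin{proof}
In this proof, $o(\cdot)$ refers to $\zeta\to0$ and $n\to\infty$ with $m$ and $\theta$ fixed.
Take a maximum matching $\N$ in $\G[W]$, put $V=V(\N)$, and suppose that $W\setminus V$ contains distinct vertices $x_1,\ldots,x_m$.
No $m$-subset of $W\setminus V$ lies in $\G$, so $|W\setminus V|=o(n)$ and $|V|=n-o(n)$.

Form an array with $q=m(m-1)$ independent rows, each of which is a uniformly random member of $\N$ listed in a uniformly random order.
The entries of any one column are independent and uniform on $V$.
Cut the first column into $m$ tuples $P_1,\ldots,P_m$ of length $m-1$, and cut each of the other $m-1$ columns into $m-1$ tuples of length $m$.

At most $(n-|V|)n^{m-2}=o(n^{m-1})$ members of $\G$ contain $x_i$ and another vertex outside $V$.
Hence $x_i$ and $P_i$ together form a member of $\G$ with probability at least $\theta/2$.
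These $m$ events are independent, so they all occur with probability at least $(\theta/2)^m$.
Moreover, with probability $1-o(1)$ the rows come from distinct members of $\N$ and each of the $(m-1)^2$ tuples of length $m$ forms a member of $\G$.
Some outcome therefore has all these properties.
It allows us to replace $q$ members of $\N$ by $m+(m-1)^2=q+1$ disjoint members of $\G[W]$, a contradiction.
\end{proof}

\section{Extremality of the families \texorpdfstring{$\Hc^k$}{Hk}}\label{sec:proof}

\subsection{Comparison with a center of largest degrees}

We prove Theorem~\ref{thm:main} with $\alpha=\eps$ and $\beta=1/\eps$, where $\eps>0$ is small in terms of $m$, and $s_0$ is large in terms of $m$ and $\eps$.
The constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $m$, and never on $\eps$.
Note that $c\ge1/\eps\ge2m$, and that $c\le s^{m/(m+1)}=o(s)$.

Let $\F\subseteq2^{[n]}$ satisfy $\nu(\F)<s$ and $|\F|\ge|\Hc^k(m,s,\ell)|$.
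Write $d(v)=d_{\F_m}(v)$, and let $A$ consist of $a_k$ vertices with the largest values of $d(v)$, breaking ties arbitrarily.
It is enough to show that $\F$ equals $\Hc\coloneqq\Hc^k(m,s,\ell;A)$.

Put $b=k+1$ and $R=[n]\setminus A$, so that $|R|=bc+1$.
Define the \emph{weight} of a set $F$ by
\[
  w(F)=b|F\cap A|+k|F\cap R|.
\]
Then $\Hc=\{F:w(F)\ge bm\}$, and $w([n])=bms-1$ by \eqref{eq:total}.
The members of $\X=\F\setminus\Hc$ are called \emph{extra}, and those of $\M=\Hc\setminus\F$ are called \emph{missing}.
We have $|\M|\le|\X|$, so we are done if $\X$ is empty.
Suppose that it is not.

An extra set $F$ satisfies $k|F|\le w(F)<bm\le2km$, and so $|F|<2m$.
Among the matchings in $\X$ with at most $c/(2m)$ members, let $\J$ be a largest one, and put $t=|\J|$.
Then
\[
  t\ge1\qquad\text{and}\qquad|V(\J)|\le2mt\le c.
\]
Finally, set
\[
  \Delta=\eps s^{m-1}+\max_{v\in R}d(v)
  \qquad\text{and}\qquad
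  U=\{v\in A:d(v)<\eps s^{m-1}\}.
\]

\subsection{Closing the comparison}

We need three claims, which are proved in the subsections that follow.

\begin{claim}\label{cl:extra}
We have $|\X|=O(t\Delta)$. In particular, $|\M|=O(t\Delta)=O(ts^{m-1})$.
\end{claim}

\begin{claim}\label{cl:low}
We have $|U|=O(\eps t)$.
\end{claim}

\begin{claim}\label{cl:blocks}
For some $u\le c+1$, there are pairwise disjoint $(m+1)$-sets $B_1,\ldots,B_u$ that avoid $V(\J)$, cover $R\setminus V(\J)$ and have total weight at most $bmu+k$, such that the number $y$ of these sets not in $\F$ is $O(\eps t)$.
\end{claim}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W_0$ be the set of vertices outside $V(\J)\cup B_1\cup\cdots\cup B_u$.
Then $W_0\subseteq A$.
Each member of $\J$ has weight at most $bm-1$, so
\[
  b|W_0|=w(W_0)\ge(bms-1)-t(bm-1)-(bmu+k)=bm(s-t-u)+t-b.
\]
By Claims~\ref{cl:low} and~\ref{cl:blocks}, we have $|U|+my<t/b$ once $\eps$ is small enough in terms of $m$.
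Hence $W=W_0\setminus U$ satisfies
\[
  |W|\ge m(s-t-u)+\frac tb-1-|U|>m(s-t-u+y)-1.
\]
Both ends are integers, so $|W|\ge m(s-t-u+y)$.

We apply Lemma~\ref{lem:dense} to $\F_m$ and $W$ with $\theta=\eps/(m+1)^{m-1}$.
Every $v\in W$ has $d(v)\ge\eps s^{m-1}\ge\theta n^{m-1}$, and $n-|W|\le c+(m+1)u+|U|=O(c)$.
An $m$-set that is not in $\F$ either meets $R$ or is missing, so by Claim~\ref{cl:extra} there are $O(cs^{m-1})$ such sets.
Since $c=o(s)$, the hypotheses of the lemma hold for $s\ge s_0$.

Thus $\F_m[W]$ has a matching of size $s-t-u+y$.
Adding the $t$ members of $\J$ and the $u-y$ sets $B_i$ that belong to $\F$ gives an $s$-matching in $\F$.
This contradiction shows that $\X=\emptyset$, and therefore $\F=\Hc$.
\end{proof}

\subsection{Proof of Claim~\ref{cl:extra}: Counting the extra sets}

We first show that every vertex $v$ lies in $O(\Delta)$ extra sets.
Let $F$ be an extra set containing $v$, and suppose that $F\setminus\{v\}$ has $i$ vertices in $A$ and $j$ vertices in $R$.
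Since $v$ has weight at least $k$,
\[
  bi+kj\le bm-1-k=b(m-1).
\]
There are $O(1)$ such pairs $(i,j)$.
For a pair with $j\ge1$, the upper bound $c\le\eps s^{k/b}$ shows that the number of choices for $F$ is at most
\[
  |A|^i|R|^j=O\bigl(\eps^js^{\,i+kj/b}\bigr)=O(\eps s^{m-1}).
\]
The pairs with $j=0$ and $i\le m-2$ give $O(s^{m-2})=O(\eps s^{m-1})$ sets.
For the remaining pair $(m-1,0)$, we have $F\in\F_m$, and $v\in R$ because every $m$-subset of $A$ lies in $\Hc$.
This pair gives at most $d(v)\le\Delta$ sets.

If $t<\lfloor c/(2m)\rfloor$, then $\J$ is a maximal matching in $\X$.
Every nonempty extra set then meets $V(\J)$, and so $|\X|\le1+2mt\cdot O(\Delta)=O(t\Delta)$.

Otherwise $c=O(t)$.
An extra set either meets $R$ or has fewer than $m$ elements.
Since $c\Delta\ge c\eps s^{m-1}\ge s^{m-1}$, we get $|\X|=O(c\Delta+s^{m-1})=O(t\Delta)$.

The second assertion follows from $|\M|\le|\X|$ and $\Delta=O(s^{m-1})$.
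\qed

\subsection{Proof of Claim~\ref{cl:low}: Counting the low-degree vertices}

We may assume that $U\ne\emptyset$.
By the choice of $A$, every vertex of $R$ then has $d(v)<\eps s^{m-1}$, so $\Delta\le2\eps s^{m-1}$.
Claim~\ref{cl:extra} now gives $|\M|=O(\eps ts^{m-1})$.
On the other hand, each vertex of $U$ lies in at least
\[
  \binom{|A|-1}{m-1}-\eps s^{m-1}=\Omega(s^{m-1})
\]
missing $m$-subsets of $A$, and each such subset contains at most $m$ vertices of $U$.
Hence $|U|=O(|\M|/s^{m-1})=O(\eps t)$.
\qed

\subsection{Proof of Claim~\ref{cl:blocks}: Choosing random blocks}

Let $A'=A\setminus V(\J)$ and $R'=R\setminus V(\J)$.
As $|V(\J)|\le c$, we have $|A'|=ms-O(c)$ and $c\le|R'|\le bc+1$.
Put $u=\lceil|R'|/b\rceil\le c+1$, and write $|R'|=j_1+\cdots+j_u$ with $1\le j_i\le b$ for all $i$.

Choose $(B_1,\ldots,B_u)$ uniformly at random among the sequences of pairwise disjoint sets in which $B_i$ consists of $j_i$ vertices of $R'$ and $m+1-j_i$ vertices of $A'$.
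Such sequences exist because $b\le m+1$ and $(m+1)u\le|A'|$, and each of them covers $R'$.
We have $w(B_i)=bm+(b-j_i)$.
Thus every $B_i$ lies in $\Hc$, and the total weight is $bmu+(bu-|R'|)\le bmu+k$.

By symmetry, $B_i$ is uniformly distributed over
\[
  \binom{|R'|}{j_i}\binom{|A'|}{m+1-j_i}
  =\Omega\bigl(c^{j_i}s^{m+1-j_i}\bigr)
  =\Omega\bigl(c^{k+1}s^{m-k}\bigr)
  =\Omega\bigl(\eps^{-1}cs^{m-1}\bigr)
\]
sets.
Here the second step uses $c<s$ and $j_i\le k+1$, and the third uses the lower bound $c^k\ge\eps^{-k}s^{k-1}$.
If $B_i\notin\F$, then $B_i$ is missing.
So by Claim~\ref{cl:extra}, the expected number of sets $B_i$ not in $\F$ is
\[
  O\left(\frac{\eps u|\M|}{cs^{m-1}}\right)=O(\eps t).
\]
Any outcome in which this number is at most its expectation proves the claim.
\qed

\section*{Declaration on the use of AI}
The proof and the text of this paper were produced by an AI system.
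They have not been refereed or formally verified.

\end{document}
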